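\documentclass[12pt,draftcls,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,mathtools,cite}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\m}{\mathbf{m}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bN}{\mathbb{N}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\res}{res}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\def\qed{\rule{.08in}{.08in}}
\newenvironment{pf}
  {\par\noindent\textbf{Proof: }}{\hspace*{\fill}~\qed\par\medskip}
\newenvironment{proof-of}[1]
  {\par\noindent\textbf{Proof of #1: }}{\hspace*{\fill}~\qed\par\medskip}

\title{\Large \bf Computing a Common Fixed Point of Paracontractions over Directed Networks with Minimal Connectivity and Optimal Weights}
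\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Each of $m$ agents knows one paracontraction $M_i:\R^n\to\R^n$ and repeatedly applies it to a weighted average of its neighbors' estimates. For the estimates to reach a common fixed point, the arcs which occur infinitely often in the directed neighbor graphs must form a strongly connected graph. It is shown that this condition is also sufficient if each agent transmits one extra real number and uses it to select its weights. This holds for all $p$-norms with $1<p<\infty$. A second rule, in which a finite string replaces the number, works for every norm and tolerates unbounded delays. Neither rule uses labels or any knowledge of the network, and under the same restrictions no rule which sends estimates alone can succeed. For averaged maps with regularity constant $\kappa$ on a network of dynamic diameter $D$, the extra number yields accuracy $\varepsilon$ in $O(D^2\kappa^2\log(1/\varepsilon))$ steps, whatever the values of $m$ and $n$. No choice of weights has a better worst case, even if it is made centrally. Equal weights can take time exponential in $m$.
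\end{abstract}

\section{Introduction}
The subject of this paper is the distributed solution of
\begin{equation}\label{sys}
M_i(x)=x,\quad i\in\m=\{1,\dots,m\},
\end{equation}
by $m>1$ agents, where the map $M_i:\R^n\to\R^n$ is private to agent $i$ and the solution set $\cF$ is nonempty. At each time $t=1,2,\dots$, agent $i$ holds an estimate $x_i(t)\in\R^n$ and hears from a set $\cN_i(t)$ of neighbors, which includes $i$. The \textit{neighbor graph} $\bN(t)$ has an arc $(j,i)$ when $j\in\cN_i(t)$. An agent does not know who hears it. The iteration to be studied is
\begin{equation}\label{iter}
\bar x_i(t)=\sum_{j\in\cN_i(t)}s_{ij}(t)x_j(t),\qquad x_i(t+1)=M_i(\bar x_i(t)),
\end{equation}
where the weights $s_{ij}(t)$, $j\in\cN_i(t)$, are nonnegative and sum to one. When the $M_i$ are orthogonal projectors, \eqref{iter} is the constrained consensus algorithm of \cite{NOP}. When they project onto affine sets, it solves linear equations, as in \cite{MLM}.

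Fullmer and Morse \cite{FM}, extending \cite{FWM}, proved that \eqref{iter} with equal weights converges to a solution of \eqref{sys} if the $M_i$ are paracontractions in a $p$-norm, $1<p<\infty$, and the graphs are jointly strongly connected over windows of a fixed length. They asked whether the fixed length can be dispensed with, what connectivity is necessary, and what can be said about rates. Later work treats strongly quasi-nonexpansive maps \cite{LFNBM} and arbitrary norms \cite{PCC}, assuming either windows of fixed length or reciprocal interactions. Fullmer, Liu and Morse \cite{FLM} showed that \textit{nonuniform strong connectivity}, which allows windows of any length, is necessary. For doubly stochastic weights in the Euclidean setting it is also sufficient \cite{FM,FLM}, but on a changing directed graph the agents cannot in general produce such weights. With equal weights it is not sufficient, even when every $M_i$ is the identity \cite{Moreau}.

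This paper closes the gap by changing only the way the weights are chosen. Each agent attaches a \textit{tag} to its estimate and computes its weights from the tags and estimates it receives. We prove the following.
\begin{enumerate}
\item With tags, the necessary condition is sufficient, for paracontractions in any norm. In the setting of \cite{FM} the tag is a single real number.
\item For averaged maps, a scalar tag gives convergence times which are quadratic in the dynamic diameter and do not otherwise depend on the size of the network. We know of no earlier polynomial bound for \eqref{iter} on general time-varying directed graphs.
\item These times are optimal among all choices of weights. Moreover, without tags the necessary condition is not sufficient, even if the weights adapt to the estimates.
\end{enumerate}

The closest earlier algorithms for nonuniformly connected directed networks are constraints consensus \cite{NB} and cutting-plane consensus \cite{BNA}. The latter applies to convex sets with a separation oracle, which a paracontraction in the Euclidean norm supplies. Its messages hold up to $n(n+1)$ numbers, against $n+1$ here, and its convergence theorem gives no rate. From these papers we take the idea of a bounded monotone quantity which strong connectivity forces to a common limit. The way our fast rule merges messages is the optimal quadratic averaging of Drusvyatskiy, Fazel and Roy \cite{DFR}, a form of the geometric descent of \cite{BLS}; both were devised for centralized minimization. Weights which depend on the received values have been used to speed up ordinary consensus \cite{CFN,FN}. The counters in our rule for arbitrary norms are in the spirit of logical clocks \cite{Lamport}. If the agents had the labels $1,\dots,m$ and knew $m$, a single counter would let them take turns. Here they have neither.

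\section{Paracontractions}
A continuous map $M:\R^n\to\R^n$ is a \textit{paracontraction} for a norm $\|\cdot\|$ if $\|M(x)-y\|<\|x-y\|$ whenever $M(y)=y$ and $M(x)\ne x$ \cite{EKN}. In particular, $M$ maps every ball centered at one of its fixed points into itself. So if the $M_i$ are paracontractions for the same norm and $y\in\cF$, then $\max_i\|x_i(t)-y\|$ is nonincreasing under \eqref{iter}, whatever the weights.

This section collects three facts. The two propositions are proved in the appendix. The first is a uniform version of the compactness argument of Elsner, Koltracht and Neumann \cite{EKN}.

\begin{proposition}\label{loss}
Let $M_1,\dots,M_m$ be paracontractions for $\|\cdot\|$, let $y\in\cF$, and let $\cK$ be a closed ball centered at $y$. For each $\varepsilon>0$ there is a $\delta>0$ such that, for every $x\in\cK$ and every finite composition $P$ of the $M_i$,
\[
\|P(x)-x\|\ge\varepsilon\quad\Longrightarrow\quad\|P(x)-y\|\le\|x-y\|-\delta .
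\]
\end{proposition}

The second expresses the uniform convexity of the $p$-norms. Throughout, $|\cdot|$ is the Euclidean norm. Call $\psi:[0,\infty)\to[0,\infty)$ a \textit{gauge for $p$} if it is continuous and strictly increasing, and $\psi(r)=O(r^{\max\{2,p\}})$ as $r\to0$. Thus $r^2$ is a gauge for $p\le2$, and $e^{-1/r}$ is a gauge for every $p$.

\begin{proposition}\label{convex}
Let $1<p<\infty$, let $\psi$ be a gauge for $p$, let $V(x)=\|x-y\|_p^p$, and let $\cK$ be a compact convex set. There is an $A>0$ such that every convex combination $\bar u=\sum_js_ju_j$ of points of $\cK$ satisfies
\[
\sum_js_j\psi(|u_j-\bar u|)\le A\Big(\sum_js_jV(u_j)-V(\bar u)\Big).
\]
\end{proposition}

The third concerns \textit{$\alpha$-averaged} maps, $M(x)=(1-\alpha)x+\alpha N(x)$ with $0<\alpha<1$ and $N$ nonexpansive for $|\cdot|$. Such a map is nonexpansive, and expanding the square shows that for each of its fixed points $y$,
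\begin{equation}\label{avg}
|M(x)-y|^2\le|x-y|^2-\frac{1-\alpha}{\alpha}|M(x)-x|^2 .
\end{equation}
So it is a paracontraction for $|\cdot|$. Projectors onto closed convex sets and proximal maps are $\frac12$-averaged, and short gradient steps on smooth convex functions are averaged \cite{BC}.

\section{The Problem and Main Results}
Say that \eqref{iter} \textit{succeeds} if all $m$ estimates converge to one point of $\cF$. The problem is to choose the weights locally so that \eqref{iter} succeeds on as many graph sequences as possible, and as quickly as possible.

An arc is \textit{persistent} if it belongs to infinitely many $\bN(t)$. The sequence $\bN(1),\bN(2),\dots$ is \textit{nonuniformly strongly connected} if its persistent arcs form a strongly connected graph on $\m$. A \textit{route} over the interval $[\tau,\tau')$ is a list of agents $i_\tau,\dots,i_{\tau'}$ with $i_t\in\cN_{i_{t+1}}(t)$ for $\tau\le t<\tau'$. The interval is an \textit{epoch} if there is such a route from every agent to every agent. Since a route may wait at a vertex, nonuniform strong connectivity holds exactly when time can be divided into epochs $[t_k,t_{k+1})$ with $1=t_0<t_1<\cdots$. If one can take $t_k=1+kD$, the sequence has \textit{dynamic diameter at most $D$}. For a fixed graph, $D$ can be its diameter. For graphs which are jointly strongly connected over consecutive windows of length $l$, $D$ can be $(m-1)l$.

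\medskip\noindent\textbf{The scalar rule.}
Agent $i$ transmits $x_i(t)$ and a tag $c_i(t)\in\R$, whose initial value is arbitrary. It scores a probability vector $s$ on $\cN_i(t)$ by
\begin{equation}\label{score}
J(s)=\sum_{j\in\cN_i(t)}s_j\Big[c_j(t)+\psi\Big(\Big|x_j(t)-\sum_{k\in\cN_i(t)}s_kx_k(t)\Big|\Big)\Big].
\end{equation}
For its weights it takes any $s$ which scores at least as much as each of the vectors $e_j$ and $\frac12(e_i+e_j)$, $j\in\cN_i(t)$, where $e_j$ puts all weight on $j$. Writing $\bar c_i(t)$ for the score of this $s$, it performs \eqref{iter} and sets
\begin{equation}\label{tag}
c_i(t+1)=\bar c_i(t)+\rho_i|x_i(t+1)-\bar x_i(t)|^2 ,
\end{equation}
where $\rho_i\ge0$ is a constant. It suffices to pick the best of the listed vectors, in which case the agent either copies a neighbor or moves halfway toward one before applying $M_i$.

\medskip\noindent\textbf{The digit rule.}
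For $k\ge0$, $x\in\R^n$ and $a\in\mathbb Z^n$, let $q_k(x)=\lfloor2^kx\rfloor$, rounded coordinatewise, and let $Q_k(a)$ be the cube $\{x:\|2^kx-a\|_\infty\le2\}$. A tag is now a sequence $(b_0,a_0,b_1,a_1,\dots)$, whose \textit{level} $k$ consists of a counter $b_k\in\{0,1,\dots\}$ and a vector $a_k\in\mathbb Z^n$. Tags are compared lexicographically, as sequences of integers. Initially, level $k$ of agent $i$'s tag is $(0,q_k(x_i(1)))$.

At time $t$, agent $i$ puts all its weight on a neighbor $j$ with the largest tag, computes $x'=M_i(x_j(t))$, and copies that tag. If $x'$ lies outside one of the tag's cubes $Q_k(a_k)$, the agent finds the least such $k$. It then replaces level $k$ by $(b_k+1,q_k(x'))$, and each level $h>k$ by $(0,q_h(x'))$.

Thus an estimate always lies in all the cubes of its tag. The cubes shrink to a point, so the tag is copied unchanged only when $x'=x_j(t)$. It follows that all but finitely many levels of the tag of an estimate $x$ equal $(0,q_h(x))$. These need not be sent, so the transmitted tag is a finite string.

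\begin{theorem}\label{main}
Let $M_1,\dots,M_m$ be paracontractions for one norm, with a common fixed point, and let the neighbor graphs be nonuniformly strongly connected. Then \eqref{iter} succeeds from all initial estimates in each of the following cases.
\begin{enumerate}
\item The norm is $\|\cdot\|_p$ with $1<p<\infty$, and the agents use the scalar rule with a gauge for $p$ and with $\rho_i=0$.
\item The norm is arbitrary, and the agents use the digit rule.
\end{enumerate}
\end{theorem}

With $\psi(r)=e^{-1/r}$ in the first case, and always in the second, the agents need not know the norm. The second assertion also holds with asynchronous updates and with unbounded delays, as explained in Section~\ref{general}.

To obtain rates, suppose that $M_i$ is $\alpha_i$-averaged. The \textit{quadratic rule} is the scalar rule with $\psi(r)=r^2$, $\rho_i=(1-\alpha_i)/\alpha_i$ and $c_i(1)=0$, in which each agent maximizes $J$ over all probability vectors on $\cN_i(t)$. This is a concave quadratic program with one variable per neighbor. Put
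\[
\alpha=\max_i\alpha_i,\qquad R=\min_{y\in\cF}\max_i|x_i(1)-y|,\qquad \res(x)=\max_i|M_i(x)-x|,
\]
and let $y_0$ attain the minimum defining $R$. The family is \textit{$\kappa$-regular}, where $\kappa\ge1$, if $\dist(x,\cF)\le\kappa\res(x)$ whenever $|x-y_0|\le R$.

\begin{theorem}\label{rates}
Let the $M_i$ be averaged maps with a common fixed point, and let the neighbor graphs be nonuniformly strongly connected. Under the quadratic rule, all estimates converge to one point $x^*\in\cF$. Moreover:
\begin{enumerate}
\item If the dynamic diameter is at most $D$, then for every integer $K\ge1$ there is a time $t\le1+KD$ at which
\[
\max_{i,j}|x_i(t)-x_j(t)|\quad\text{and}\quad\max_i\res(x_i(t))
\]
are both at most $4R\sqrt{D/((1-\alpha)K)}$.
\item If in addition the family is $\kappa$-regular, then for all $i\in\m$, $k\ge0$ and $t\ge1+(k+1)D$,
\[
|x_i(t)-x^*|\le2R\Big(1+\frac{1-\alpha}{(2\kappa+1)^2D}\Big)^{-k/2}.
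\]
\item Suppose that each $M_i$ projects onto a closed convex set $\cC_i$, and that
\begin{equation}\label{hered}
\dist\Big(x,\bigcap_{i\in\cB}\cC_i\Big)\le\kappa\max_{i\in\cB}\dist(x,\cC_i)
\end{equation}
for all $x\in\R^n$ and all nonempty $\cB\subset\m$. Then for any division of time into epochs $[t_k,t_{k+1})$, and all $i\in\m$, $k\ge0$ and $t\ge t_{2k+1}$,
\[
|x_i(t)-x^*|\le2R\Big(1+\frac1{4(\kappa+2)^{2m-2}}\Big)^{-k/2}.
\]
\end{enumerate}
\end{theorem}

For fixed $\alpha$ and $\varepsilon\le R$, the first assertion gives residual $\varepsilon$ within $O(D^2R^2/\varepsilon^2)$ steps, and the second gives error $\varepsilon$ within $O(D^2\kappa^2\log(2R/\varepsilon))$ steps. The rule itself uses none of $D$, $\kappa$, $R$ or $m$. Polyhedra with a common point satisfy \eqref{hered} for some $\kappa$, by Hoffman's bound \cite{Hoffman}. So for systems of linear equations and inequalities, the error decays geometrically in the number of epochs, however long the epochs become.

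Equal weights can be exponentially slower, as is familiar from consensus \cite{OT}. Take $n=1$ and the fixed graph with $\cN_1=\{1,2\}$, $\cN_i=\{1,i,i+1\}$ for $1<i<m$, and $\cN_m=\{1,m\}$. Let $M_m\equiv0$, let the other maps be the identity, and let every $x_i(1)=1$. With equal weights, induction on $t$ gives $1-x_i(t)\le2^{-m}(2^i+t)$, so $x_1(t)\ge\frac12$ for $t\le2^{m-1}-2$. Here $\kappa=1$ and $D\le m$, so the quadratic rule needs only $O(m^2\log(1/\varepsilon))$ steps.

The last theorem shows that the connectivity, the tags and the rates cannot be improved upon. A \textit{tagless rule} is a deterministic way of choosing the weights in \eqref{iter} which is of one of two types.
\begin{enumerate}
\item[(a)] The number $m\ge3$ is fixed. Agent $i$'s weights depend on $i$, $t$, $M_i$, and the labels and current estimates of its neighbors.
\item[(b)] The rule is the same for all $m$. Agent $i$'s weights depend on $t$, $M_i$, its own estimates so far, and the unlabeled lists of estimates it has received at times $1,\dots,t$.
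\end{enumerate}

\begin{theorem}\label{lower}
\leavevmode
\begin{enumerate}
\item If the neighbor graphs are not nonuniformly strongly connected, there are paracontractions on $\R$ with a common fixed point, and initial estimates, for which no choice of weights succeeds.
\item Every tagless rule fails for some nonuniformly strongly connected sequence, some projectors on $\R$ with a common fixed point, and some initial estimates.
\item Let $D\ge1$ be an integer, $\kappa\ge4$ and $R>0$. There are a fixed undirected graph of diameter $D$, a $\kappa$-regular family of projectors on $\R^2$ with $\cF=\{0\}$, and initial estimates of length $R$, such that for every choice of weights and all $i$ and $t$,
\[
|x_i(t)|\ge R\exp\Big(-\frac{\pi^2(t-1)}{D^2\kappa^2}\Big).
\]
\end{enumerate}
\end{theorem}

The first assertion is essentially the necessity result of \cite{FLM}, and is included for completeness. The third shows that error $\varepsilon$ can require $\Omega(D^2\kappa^2\log(R/\varepsilon))$ steps. Taking $\kappa=R/(3\varepsilon)$ with $\varepsilon\le R/12$, it also shows that every residual can exceed $\varepsilon$ for $D^2R^2/(9\pi^2\varepsilon^2)$ steps. So for projectors, the first two bounds of Theorem~\ref{rates} are optimal up to absolute constants, even against weights chosen with full knowledge of all the maps and graphs.

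\section{Analysis}
Section~\ref{arcs} gives a convergence test which is valid for any weights. Section~\ref{special} applies it to the scalar rule, and Section~\ref{general} treats arbitrary norms. Theorems~\ref{rates} and~\ref{lower} are proved in Sections~\ref{secrates} and~\ref{seclower}.

Until Section~\ref{seclower}, the $M_i$ are paracontractions for $\|\cdot\|$, the set $\cF$ is nonempty, and the graphs are nonuniformly strongly connected. For a chosen $y\in\cF$, let $\cK$ be the closed ball about $y$ of radius $R_0=\max_i\|x_i(1)-y\|$. It contains every $x_i(t)$ and $\bar x_i(t)$.

\subsection{Agreement Across Arcs}\label{arcs}
Define the largest disagreement across an arc from time $T$ onward,
\[
\eta(T)=\sup\{\|x_i(t)-x_j(t)\|:\ t\ge T,\ i\in\m,\ j\in\cN_i(t)\}.
\]
The condition $\eta(T)\to0$ does not obviously imply convergence, since small disagreements might accumulate over a long epoch. The next lemma shows that they accumulate at most $m-1$ times.

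\begin{lemma}\label{confine}
Let $T\ge1$, $z\in\R^n$ and $r=\min_i\|x_i(T)-z\|+(m-1)\eta(T)$. Suppose that $M_i(z)=z$ for each $i$ such that $\|x_i(t)-z\|\le r$ for some $t\ge T$. Then $\|x_i(t)-z\|\le r$ for all $i$ and all sufficiently large $t$.
\end{lemma}
\begin{pf}
Let $i_0$ attain the minimum, and put $\lambda=\|x_{i_0}(T)-z\|$ and $\eta=\eta(T)$. Set $\cB(T)=\{i_0\}$, and let $\cB(t+1)$ be the union of the weakly connected components of $\bN(t)$ which meet $\cB(t)$. These sets increase with $t$. Write $\beta(t)$ for the number of elements of $\cB(t)$. We claim that
\begin{equation}\label{ladder}
\|x_i(t)-z\|\le\lambda+(\beta(t)-1)\eta,\quad i\in\cB(t).
\end{equation}
This is true at $t=T$. Assume it at time $t$, and let $i\in\cB(t+1)$. If directions are ignored, a shortest path in $\bN(t)$ from $\cB(t)$ to $i$ has at most $\beta(t+1)-\beta(t)$ arcs. Hence
\[
\|x_i(t)-z\|\le\lambda+(\beta(t+1)-1)\eta\le r ,
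\]
and so $M_i(z)=z$. All neighbors of $i$ at time $t$ are in $\cB(t+1)$, so $\bar x_i(t)$ obeys the same bound. Since $M_i$ fixes $z$, so does $x_i(t+1)$. This proves \eqref{ladder}. After one full epoch, $\cB(t)=\m$.
\end{pf}

\begin{proposition}\label{test}
For any weights, if $\eta(T)\to0$ as $T\to\infty$, then \eqref{iter} succeeds.
\end{proposition}
\begin{pf}
Fix $y\in\cF$, and let $d$ be the limit of the nonincreasing sequence $\max_i\|x_i(t)-y\|$. Lemma~\ref{confine} with $z=y$ gives $d\le\min_i\|x_i(T)-y\|+(m-1)\eta(T)$ for every $T$. Therefore $\|x_i(t)-y\|\to d$ for every $i$.

Next, every limit point $w$ of the sequence $x_i(t)$ is fixed by $M_i$. Indeed $\|\bar x_i(t)-x_i(t)\|\le\eta(t)$, so along a subsequence on which $x_i(t)\to w$ we also have $x_i(t+1)\to M_i(w)$. Thus $\|M_i(w)-y\|=d=\|w-y\|$, which forces $M_i(w)=w$.

Now let $z$ be a limit point of the bounded sequence $x_1(t)$. If $M_i(z)\ne z$, then $z$ is not a limit point of $x_i(t)$. So there are $r_0>0$ and $T_0$ such that $\|x_i(t)-z\|>r_0$ for all such $i$ and all $t\ge T_0$. Given $0<\varepsilon\le r_0$, choose $T\ge T_0$ with $\|x_1(T)-z\|+(m-1)\eta(T)\le\varepsilon$. The hypothesis of Lemma~\ref{confine} holds, so all estimates eventually stay within $\varepsilon$ of $z$. Hence they all converge to $z$. By the preceding paragraph, $z\in\cF$.
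\end{pf}

\subsection{Special Case}\label{special}
The scalar rule is designed so that disagreement across an arc raises the tags. It therefore suffices to keep the tags bounded.

\begin{lemma}\label{bounded}
Under the scalar rule, with any $\rho_i\ge0$, if the tags are bounded above then \eqref{iter} succeeds.
\end{lemma}
\begin{pf}
Comparing the chosen weights with $e_j$ and $\frac12(e_i+e_j)$ gives, for $j\in\cN_i(t)$,
\begin{align}
c_i(t+1)&\ge c_j(t),\label{mono}\\
c_i(t+1)&\ge\tfrac12\big(c_i(t)+c_j(t)\big)+\psi\big(\tfrac12|x_i(t)-x_j(t)|\big).\label{gain}
\end{align}
By \eqref{mono} with $j=i$, each $c_i(t)$ increases to a finite limit $c_i^*$. By \eqref{mono} again, $c_i^*\ge c_j^*$ for every persistent arc $(j,i)$. These arcs form a strongly connected graph, so all the limits are equal. Then \eqref{gain} shows that the largest value of $\psi(\frac12|x_i(t)-x_j(t)|)$ over the arcs of $\bN(t)$ tends to zero. Since $\psi$ is strictly increasing and all norms on $\R^n$ are equivalent, $\eta(T)\to0$. Proposition~\ref{test} applies.
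\end{pf}

\begin{proof-of}{Theorem~\ref{main}, Assertion 1}
Fix $y\in\cF$, and take $V$ and $A$ from Proposition~\ref{convex} for the ball $\cK$. We have $c_i(t+1)=\bar c_i(t)$ and $V(x_i(t+1))\le V(\bar x_i(t))$. With \eqref{score}, this gives
\[
c_i(t+1)+AV(x_i(t+1))\le\sum_{j\in\cN_i(t)}s_{ij}(t)\big[c_j(t)+AV(x_j(t))\big].
\]
So $\max_i[c_i(t)+AV(x_i(t))]$ is nonincreasing. As $V\ge0$, the tags are bounded above, and Lemma~\ref{bounded} completes the proof.
\end{proof-of}

\subsection{General Case}\label{general}
If the unit sphere of the norm contains a line segment, averaging distinct points need not bring them closer to $\cF$, and the bound on the scalar tag is lost. The digit rule does not average. It also keeps a separate count for each scale, so that any number of small moves is outranked by one large move. Call levels $0,\dots,k$ of a tag its \textit{$k$-prefix}. The key fact is the following.

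\begin{lemma}\label{finite}
For each $k$, only finitely many different $k$-prefixes occur during an execution of the digit rule.
\end{lemma}

We first deduce the theorem, and then prove the lemma.

\begin{proof-of}{Theorem~\ref{main}, Assertion 2}
Modifying a tag raises it in the lexicographic order. So agent $i$'s tag at time $t+1$ is at least the tag of each of its neighbors at time $t$, including its own. The same is then true of $k$-prefixes, for any fixed $k$. By Lemma~\ref{finite}, each agent's $k$-prefix is eventually constant. For a persistent arc $(j,i)$, the final prefix of $i$ is at least that of $j$. By strong connectivity, all agents have the same final prefix.

Consequently, from some time on, all estimates lie in a single cube $Q_k(a_k)$, whose side is $2^{2-k}$. Since $k$ is arbitrary, they converge to a common point $x^*$. The tag which agent $i$ selects at time $t$ lies between its own tags at times $t$ and $t+1$. For large $t$ it therefore has the final $k$-prefix, so $\bar x_i(t)\in Q_k(a_k)$. Hence $\bar x_i(t)\to x^*$ as well, and continuity gives $M_i(x^*)=x^*$ for each $i$.
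\end{proof-of}

\begin{proof-of}{Lemma~\ref{finite}}
Fix $y\in\cF$ and a level $k$. Choose $\varepsilon>0$ so that $\|u\|_\infty>2^{-k}$ implies $\|u\|\ge\varepsilon$, and let $\delta$ be given by Proposition~\ref{loss} for $\cK$ and $\varepsilon$.

Take any estimate and trace the selected messages backward. This gives points $z_1,\dots,z_N$ of $\cK$, where $z_1$ is an initial estimate, $z_N$ is the given estimate, and each $z_{\tau+1}$ is the image of $z_\tau$ under one of the $M_i$. The tag is handed down this list and modified as the rule prescribes.

Suppose that $b_k$ is incremented at stage $\tau$. Let $\sigma<\tau$ be the last earlier stage at which level $k$ was written, counting initialization as a write. Just before the increment, $a_k=q_k(z_\sigma)$. Thus $\|2^kz_\sigma-a_k\|_\infty<1$, while $\|2^kz_\tau-a_k\|_\infty>2$. It follows that $\|z_\tau-z_\sigma\|\ge\varepsilon$, and so
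\[
\|z_\tau-y\|\le\|z_\sigma-y\|-\delta .
\]
An increment is itself a write, so the intervals $(\sigma,\tau]$ belonging to different increments are disjoint. The distance to $y$ starts at no more than $R_0$ and never increases along the list. Hence $b_k\le R_0/\delta$. Also $a_k$ belongs to the finite set $q_k(\cK)$. So each level takes finitely many values.
\end{proof-of}

These two proofs apply without change to the following asynchronous model. Each agent is active at infinitely many times and otherwise keeps its estimate and tag. When active, it applies the rule to its own current message and finitely many messages sent at any earlier times. An arc $(j,i)$ is called persistent if $i$ processes messages which $j$ sent at arbitrarily late times. The limit $\bar x_i(t)\to x^*$ is then taken along the active times of $i$. Messages may thus be lost, reordered, or delayed without bound.

\subsection{Convergence Rates}\label{secrates}
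Under the quadratic rule, it is helpful to view agent $i$'s message as the function
\[
f_i(t,y)=c_i(t)+|x_i(t)-y|^2 .
\]
The next lemma records the two properties of optimal quadratic averaging \cite{DFR} which we need.

\begin{lemma}\label{quad}
Under the quadratic rule,
\begin{align}
\bar c_i(t)+|\bar x_i(t)-y|^2&=\sum_{j\in\cN_i(t)}s_{ij}(t)f_j(t,y),&&y\in\R^n,\label{mix}\\
c_j(t)+|x_j(t)-\bar x_i(t)|^2&\le\bar c_i(t),&&j\in\cN_i(t).\label{kkt}
\end{align}
\end{lemma}
\begin{pf}
Suppress $i$ and $t$. Equation \eqref{mix} is the identity $\sum_js_j|x_j-y|^2=\sum_js_j|x_j-\bar x|^2+|\bar x-y|^2$. Taking $y=0$ shows that $J(s)=\sum_js_j(c_j+|x_j|^2)-|\sum_js_jx_j|^2$ on the simplex. At the maximizer, the derivative of $J$ in the direction $e_j-s$ is nonpositive. This derivative is
\[
c_j+|x_j|^2-(\bar c+|\bar x|^2)-2\bar x'(x_j-\bar x)=c_j+|x_j-\bar x|^2-\bar c ,
\]
which gives \eqref{kkt}.
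\end{pf}

Note that \eqref{kkt} holds even for a neighbor whose weight is zero. This is why the rates do not involve products of weights. Define
\[
C(t)=\max_ic_i(t),\qquad W(t)=\min_{y\in\cF}\max_if_i(t,y)-C(t).
\]
The minimum is attained because $\cF$ is closed. Clearly $W(t)\ge0$, $C(1)=0$ and $W(1)=R^2$.

\begin{lemma}\label{potential}
Under the quadratic rule, \eqref{iter} converges to a point $x^*\in\cF$. Moreover $0\le c_i(t)\le R^2$, $|x_i(t)-y_0|\le R$, and
\begin{align}
W(\tau')&\le W(\tau)-\big(C(\tau')-C(\tau)\big),&&\tau\le\tau',\label{drop}\\
W(t)&\le\max_i|x_i(t)-y|^2,&&y\in\cF.\label{upper}
\end{align}
If $[\tau,\tau')$ is an epoch, then for all $i$ and all $t\ge\tau'$,
\begin{equation}\label{error}
c_i(t)\ge C(\tau)\quad\text{and}\quad|x_i(t)-x^*|\le2\sqrt{W(\tau)}.
\end{equation}
\end{lemma}
\begin{pf}
For $y\in\cF$, \eqref{avg}, \eqref{tag} and \eqref{mix} give $f_i(t+1,y)\le\sum_js_{ij}(t)f_j(t,y)$. So $\max_if_i(t,y)$ is nonincreasing, which yields \eqref{drop}. Taking $y=y_0$ gives $f_i(t,y_0)\le R^2$. The tags are nonnegative by \eqref{mono}, so the stated bounds on $c_i(t)$ and $x_i(t)$ follow. Lemma~\ref{bounded} now gives convergence. Inequality \eqref{upper} holds because $c_i(t)\le C(t)$.

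The first part of \eqref{error} follows by applying \eqref{mono} along a route from an agent whose tag is $C(\tau)$. Let $y$ attain the minimum in $W(\tau)$. For $t\ge\tau'$,
\[
|x_i(t)-y|^2=f_i(t,y)-c_i(t)\le\big(W(\tau)+C(\tau)\big)-C(\tau)=W(\tau).
\]
In the limit, $|x^*-y|^2\le W(\tau)$ too. The triangle inequality gives the second part.
\end{pf}

\begin{proof-of}{Theorem~\ref{rates}}
Convergence is part of Lemma~\ref{potential}. For the first two assertions, let $t_k=1+kD$, and put
\[
\delta_k=C(t_{k+1})-C(t_k),\qquad \ell_k=\sqrt{D\delta_k/(1-\alpha)}.
\]
Let $w_k$ be the estimate at time $t_k$ of an agent whose tag is $C(t_k)$. For any $i$, take a route $(i_t)$ over $[t_k,t_{k+1})$ from this agent to $i$, and set
\[
u_t=|x_{i_t}(t)-\bar x_{i_{t+1}}(t)|,\qquad v_t=|\bar x_{i_{t+1}}(t)-x_{i_{t+1}}(t+1)|.
\]
By \eqref{tag}, \eqref{kkt} and the Cauchy--Schwarz inequality,
\[
c_{i_{t+1}}(t+1)-c_{i_t}(t)\ge u_t^2+\frac{1-\alpha}{\alpha}v_t^2\ge(1-\alpha)(u_t+v_t)^2 .
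\]
The left sides sum to at most $\delta_k$ over the $D$ steps of the route. Hence $\sum_t(u_t+v_t)\le\ell_k$, and therefore
\begin{equation}\label{close}
|\bar x_i(t_{k+1}-1)-w_k|\le\ell_k,\qquad|x_i(t_{k+1})-w_k|\le\ell_k,\qquad i\in\m.
\end{equation}
The map $M_i$ is nonexpansive and sends $\bar x_i(t_{k+1}-1)$ to $x_i(t_{k+1})$. So for every $x$,
\begin{equation}\label{resid}
|M_i(x)-x|\le|x-\bar x_i(t_{k+1}-1)|+|x_i(t_{k+1})-x|\le2|x-w_k|+2\ell_k .
\end{equation}

\textit{Assertion 1.} By \eqref{close} and \eqref{resid}, at time $t_{k+1}$ all disagreements are at most $2\ell_k$ and all residuals are at most $4\ell_k$. Since $\sum_k\delta_k\le R^2$, some $k<K$ has $\delta_k\le R^2/K$. This gives the stated bound.

\textit{Assertion 2.} By \eqref{resid} and regularity, $\dist(w_k,\cF)\le2\kappa\ell_k$. Apply \eqref{upper} with $y$ the point of $\cF$ nearest to $w_k$, and use \eqref{close} and then \eqref{drop}. With $\Gamma=(2\kappa+1)^2D/(1-\alpha)$, we get
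\[
W(t_{k+1})\le(2\kappa+1)^2\ell_k^2=\Gamma\delta_k\le\Gamma\big(W(t_k)-W(t_{k+1})\big).
\]
Thus $W(t_k)\le R^2(1+1/\Gamma)^{-k}$, and \eqref{error} finishes the argument.

\textit{Assertion 3.} Now let the epochs be arbitrary. Fix $k$, and put $\Delta=C(t_{k+2})-C(t_k)$ and $\eta=2\sqrt\Delta$. For $t_{k+1}\le t<t_{k+2}$ and $j\in\cN_i(t)$, \eqref{kkt} and \eqref{error} give $|x_j(t)-\bar x_i(t)|^2\le\Delta$. This includes $j=i$, so $|x_i(t)-x_j(t)|\le\eta$ across every arc of this epoch. Also $x_j(t)\in\cC_j$, since $t\ge2$.

As $t$ runs through the epoch, we maintain a set $\cB$ with $\beta$ elements, a point $z\in\bigcap_{i\in\cB}\cC_i$ and a number $\lambda$ such that
\[
\max_{i\in\cB}|x_i(t)-z|\le\lambda,\qquad\lambda+\eta\le(\kappa+2)^{\beta-1}\eta .
\]
Start with $\cB=\{1\}$, $z=x_1(t_{k+1})$ and $\lambda=0$. Suppose that some $j\notin\cB$ is joined to $\cB$ by an arc of $\bN(t)$, in either direction. Then $\dist(z,\cC_j)\le|x_j(t)-z|\le\lambda+\eta$. Add $j$ to $\cB$ and replace $z$ by the nearest point of the new intersection. By \eqref{hered}, $z$ moves by at most $\kappa(\lambda+\eta)$. Replacing $\lambda$ by $(\kappa+1)(\lambda+\eta)$ therefore preserves both inequalities.

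Repeat this until no such $j$ remains. The agents in $\cB$ then hear only from $\cB$, and their maps fix $z$. So the inequalities also hold at time $t+1$.

At time $t_{k+2}$ we have $\cB=\m$, and hence $z\in\cF$. With $\Gamma=4(\kappa+2)^{2m-2}$, \eqref{upper} and \eqref{drop} give
\[
W(t_{k+2})\le\Gamma\Delta\le\Gamma\big(W(t_k)-W(t_{k+2})\big).
\]
Thus $W(t_{2k})\le R^2(1+1/\Gamma)^{-k}$, and \eqref{error} applies once more.
\end{proof-of}

\subsection{Lower Bounds}\label{seclower}
The proof of the second assertion below shows that a successful tagless rule must let one agent pull another arbitrarily close. That ability is then used to pass a disagreement around a cycle forever, in the manner of Moreau's example \cite{Moreau}.

\begin{proof-of}{Theorem~\ref{lower}}
\textit{Assertion 1.} There are a nonempty proper subset $\cB\subset\m$ and a time $T$ from which no arc enters $\cB$. Let $M_i$ be the identity for $i\in\cB$, let $M_i(x)=x/2$ otherwise, and let every $x_i(1)=1$. Then $\cF=\{0\}$. All estimates are positive at time $T$, and $\min_{i\in\cB}x_i(t)$ never decreases afterward.

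\textit{Assertion 2.} Suppose that a tagless rule always succeeds. Consider any execution up to time $T$ in which all maps are the identity. Fix $i\ne j$, and let $a=x_i(T)$ and $b=x_j(T)$. Continue the execution with $(j,i)$ as the only arc other than self-arcs. All agents except $i$ then stand still. We claim that $x_i(t)\to b$.

To see this, we build a second execution in which agent $i$, still holding the identity map, makes the same choices from time $T$ on. It has a \textit{hub}, whose map is the constant $b$ and whose initial estimate is $b$. All other maps are the identity. From time $T$ on, the graph is the star with arcs in both directions between the hub and each other agent. The times before $T$ are arranged as follows.
\begin{itemize}
\item For type (a), the hub is agent $j$, agent $i$ starts at $a$, and there are only self-arcs.
\item For type (b), agent $i$ starts as in the first execution. For each estimate which it received there from another agent before time $T$, introduce a new agent starting at that value. Before time $T$, this agent hears from no one else, and it is heard only by $i$, once, at the corresponding time. The hub is one further agent, isolated before time $T$.
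\end{itemize}
In either case, the data on which agent $i$'s weights depend agree in the two executions at every time $t\ge T$. So its estimates agree too. The second execution is nonuniformly strongly connected and has $\cF=\{b\}$. Since the rule succeeds there, the claim follows.

Thus after any finite history with identity maps, finitely many steps let any agent $i$ \textit{copy} any other agent $j$ to any prescribed accuracy, while the rest stand still. Take the given $m$ for type (a), and $m=3$ for type (b). Start with $x_1(1)=0$ and all other estimates equal to $1$. Call agent $1$ \textit{low} and the others \textit{high}, and let a copying agent inherit the name of the agent it copies.

When $j$ is the only low agent, let $j+1$ copy $j$, and then let $j$ copy $j-1$, with labels taken modulo $m$. Since $m\ge3$, agent $j-1$ is high. So $j+1$ is now the only low agent, and we repeat. Run the $r$th copy for at least one step, and until its error is at most $2^{-r-2}$. Every arc $(j,j+1)$ is then persistent, so the sequence is nonuniformly strongly connected. The errors sum to at most $\frac14$. After every copy there are therefore a low estimate at most $\frac14$ and a high estimate at least $\frac34$. The rule fails, which is a contradiction.

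\textit{Assertion 3.} Take the undirected path with vertices $1,\dots,D+1$. Put $\theta=2\arcsin(1/\kappa)$, so that $\theta\le\pi/\kappa<1$. Let $u_i\in\R^2$ be the unit vector at angle $(i-1)\theta/D$, let $M_i$ project onto the line it spans, and let $x_i(1)=Ru_i$. Then $\cF=\{0\}$. Every nonzero $x$ makes an angle of at least $\theta/2$ with the first line or the last. So $\res(x)\ge|x|\sin(\theta/2)=|x|/\kappa$, and the family is $\kappa$-regular.

Write $x_i(t)=r_i(t)u_i$. For any weights,
\[
r_i(t+1)=\sum_{j\in\cN_i(t)}s_{ij}(t)\,r_j(t)\,u_i'u_j ,
\]
and $u_i'u_j\ge\cos(\theta/D)>0$ for neighbors. By induction, $r_i(t)\ge R\cos^{t-1}(\theta/D)$. Since $\cos\phi\ge e^{-\phi^2}$ for $0\le\phi\le1$, the assertion follows.
\end{proof-of}

\section{Concluding Remarks}
For iteration \eqref{iter} with locally chosen weights, the connectivity which is necessary turns out to be sufficient once tags are allowed, and for projectors the best possible worst-case convergence time is now known up to a constant factor. Three questions remain. First, the lower bound concerns \eqref{iter} only. Algorithms which relay other agents' vectors or use momentum may be faster, and it would be useful to know how fast they can be with messages of $O(n)$ numbers and no knowledge of the network. Second, the strings sent by the digit rule are finite but not of bounded length. We do not know whether a real tag with an update as simple as \eqref{tag} can serve for every norm. Third, the analysis assumes exact arithmetic and error-free messages, and the effect of persistent noise on the tags has not been studied.

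\section{Appendix}
\begin{proof-of}{Proposition~\ref{loss}}
For $z\in\cK$, let $I(z)=\{i:M_i(z)\ne z\}$. By continuity, there is a closed ball $B_z$ about $z$, of positive radius at most $\varepsilon/3$, which contains no fixed point of any $M_i$ with $i\in I(z)$. For such $i$, the function $u\mapsto\|u-y\|-\|M_i(u)-y\|$ is continuous and positive on $B_z$. Choose $\delta_z>0$ which bounds all these functions from below on $B_z$, taking $\delta_z=1$ if $I(z)$ is empty.

Let $x\in B_z$ and suppose that $\|P(x)-x\|\ge\varepsilon$. Each $M_i$ with $i\notin I(z)$ maps $B_z$ into itself, and $B_z$ has diameter less than $\varepsilon$. So $P$ has a factor with index in $I(z)$. The first such factor to be applied acts on a point of $B_z$, and reduces the distance to $y$ by at least $\delta_z$. No other factor increases that distance. Hence $\|P(x)-y\|\le\|x-y\|-\delta_z$.

Finitely many of the balls $B_z$ cover the compact set $\cK$. Take $\delta$ to be the least of the corresponding $\delta_z$.
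\end{proof-of}

\begin{proof-of}{Proposition~\ref{convex}}
Let $q=\max\{2,p\}$ and $h(a)=|a|^p$. Choose $L>0$ so that all coordinates of $u-y$, $u\in\cK$, lie in $[-L,L]$. For $-L\le b\le a\le L$,
\[
h'(a)-h'(b)\ge\gamma(a-b)^{q-1}.
\]
If $p\ge2$, this is the standard inequality with $\gamma=p2^{2-p}$. If $p<2$, it holds with $\gamma=p(p-1)L^{p-2}$, because $h'$ is absolutely continuous and $h''\ge\gamma$ almost everywhere on $[-L,L]$. Integration gives
\[
h(a)-h(b)-h'(b)(a-b)\ge\frac{\gamma}{q}|a-b|^q,\qquad a,b\in[-L,L].
\]
Now sum over the coordinates. The norms $\|\cdot\|_q$ and $|\cdot|$ are equivalent, and $\psi(r)/r^q$ is bounded on every bounded interval of positive $r$. So there is an $A>0$ with
\[
\psi(|u-v|)\le A\big(V(u)-V(v)-\nabla V(v)'(u-v)\big),\qquad u,v\in\cK.
\]
Put $u=u_j$ and $v=\bar u$, multiply by $s_j$, and sum over $j$. The gradient terms cancel, which leaves the required inequality.
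\end{proof-of}

\end{document}
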